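\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}
\title{A SHORT PROOF OF THE SECOND PINCHING THEOREM FOR CONSTANT MEAN
CURVATURE HYPERSURFACES IN A SPHERE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the second pinching theorem of H.-W. Xu and
Z.-Y. Xu, including its minimal case, which is due to Ding and Xin. The
theorem says that a compact hypersurface of $\Sp^{n+1}$ with small constant
mean curvature $H$ is a Clifford hypersurface as soon as the squared norm $S$
of its second fundamental form $h$ satisfies
$\beta(n,H)\le S\le\beta(n,H)+\delta(n)$. We integrate the Laplacian of
$|h^2-ch-I|^2$ for a suitable function $c$. The Bochner formula for
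$|\nabla h|^2$ and the eigenvalue estimates that accompany it are not needed,
and one argument covers all dimensions.
\end{abstract}

\section*{1. Introduction}

Throughout, $M^n$ $(n\ge2)$ is a compact connected hypersurface without
boundary, immersed in the unit sphere $\Sp^{n+1}$ with constant mean
curvature $H$. We write $h$ for its second fundamental form and put
$S=|h|^2$. By the work of Simons \cite{S}, Lawson \cite{L} and Chern, do
Carmo and Kobayashi \cite{CDK}, great spheres and Clifford tori are the only
examples with $H=0$ and $S\le n$. The search for the next gap is guided by the
following form of a conjecture of Chern.

\head{Chern Conjecture.} \emph{If $H=0$ and $n\le S\le 2n$, then $S$ is
identically $n$ or identically $2n$.}
\medskip

In 1983, Peng and Terng found a gap above $n$ when $S$ is constant
\cite{PT1}, and also for variable $S$ when $n\le5$ \cite{PT2}. Wei and Xu
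\cite{WX} carried the latter result over to $n=6,7$, and Zhang \cite{Z} to
$n=8$. The restriction on the dimension was removed by Ding and Xin
\cite{DX}.

\head{Theorem A.} \emph{For each $n$ there is $\tau(n)>0$ such that $M$ is a
Clifford torus whenever $H=0$ and $n\le S\le n+\tau(n)$.}
\medskip

For $H\ne0$, the first pinching theorem can be found in \cite{X}, and the
second was obtained in low dimensions by Cheng, He and Li \cite{CHL}, among
others. Set
$$\beta(n,H)=n+\frac{n^3}{2(n-1)}H^2
+\frac{n(n-2)}{2(n-1)}\sqrt{n^2H^4+4(n-1)H^2},$$
$$\mu=\frac{n|H|+\sqrt{n^2H^2+4(n-1)}}{2}.$$
Our purpose is to give a new proof of the following theorem of H.-W. Xu and
Z.-Y. Xu \cite{XX1}, which contains Theorem A.

\head{Main Theorem.} \emph{For each $n\ge2$ there are constants
$\gamma(n)>0$ and $\delta(n)>0$ with the following property. If a compact
hypersurface $M^n$ of $\Sp^{n+1}$ has constant mean curvature $H$, and
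$$|H|\le\gamma(n),\qquad \beta(n,H)\le S\le\beta(n,H)+\delta(n),$$
then $S\equiv\beta(n,H)$. Moreover, the image of $M$ is congruent to}
\begin{itemize}
\item[(i)] \emph{$\Sp^{k}\big(\sqrt{\frac kn}\big)\times
\Sp^{n-k}\big(\sqrt{\frac{n-k}{n}}\big)$ for some $1\le k\le n-1$, if $H=0$;}
\item[(ii)] \emph{$\Sp^{1}\big(\frac{1}{\sqrt{1+\mu^2}}\big)\times
\Sp^{n-1}\big(\frac{\mu}{\sqrt{1+\mu^2}}\big)$, if $H\neq0$.}
\end{itemize}

Later, the value $\delta(n)=n/23$ was reached in \cite{XX2}, and $n/18$ by
Lei, Xu and Xu \cite{LXX1,LXX2}. We prove the theorem as stated above and do
not recover these values. For embedded minimal hypersurfaces the hypothesis
$S\ge n$ has recently been removed, by global arguments that depend on
embeddedness (see Li and Zhao \cite{LZ} and the references there).

The proofs in \cite{DX,XX1,XX2,LXX1,LXX2} follow the scheme of Peng and
Terng. One computes $\Delta|\nabla h|^2$, bounds $|\nabla^2h|^2$ from below,
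and bounds $\sum(\lambda_i^2-2\lambda_i\lambda_j)h_{ijk}^2$ from above by
solving extremal problems for the principal curvatures $\lambda_i$. Parameters
are then chosen so that the numerical coefficients add up with the right
sign. In addition, \cite{XX1} quotes earlier theorems for $H=0$ and for
$n\le3$.

None of these steps occurs below. We work with the tensor $P=h^2-ch-I$, where
$c$ is the function that makes $P$ orthogonal to $h$. The Codazzi equation
gives $\frac12\Delta|P|^2\ge|\nabla h|^2$ up to error terms. As the pinching
tightens, the integral of each error term becomes an arbitrarily small
multiple of $\int_M|\nabla h|^2$, so its coefficient never has to be computed.

Several ingredients have earlier sources. The function $2S|P|^2$ is the
quantity $\sum(\lambda_i-\lambda_j)^2(1+\lambda_i\lambda_j)^2$ of Peng and
Terng, and Lemma 2 is a rough form of integral formulas in \cite{PT2,XX1}.
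For minimal hypersurfaces with constant $S$, Yang and Cheng \cite{YC} (see
also \cite{CLWY}) used the trace-free part of $P$, the Laplacian of a
combination of $S\tr h^4$ and $(\tr h^3)^2$, and symmetrization in the indices
of $h_{ijk}$. Their work is the closest precedent known to us for Lemma 3.
Lemma 1 is a standard consequence of Okumura's inequality \cite{O}, and we
include its proof. Finally, (15) adapts a device of Ding and Xin \cite{DX},
who multiply Simons' identity by $|\nabla h|$ where we multiply it by $|P|$.

\section*{2. Preliminaries}

After passing to a double cover if necessary, we fix a unit normal field $\nu$
for which $H\ge0$. We regard $h$ as a symmetric endomorphism of $TM$, and write
$I$ for the identity and $f_3=\tr h^3$. Indices run from $1$ to $n$ and refer
to an orthonormal frame. The components of $\nabla h$ and $\nabla^2h$ are
$h_{ijk}$ and $h_{ijkl}$. In pointwise computations the frame is chosen so that
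$h_{ij}=\lambda_i\delta_{ij}$ at the point in question.

We need three classical facts. First, $h_{ijk}$ is totally symmetric by the
Codazzi equation, and $\sum_ih_{iik}=0$ because $H$ is constant. Second, the
Ricci identity and the Gauss equation give
\begin{equation}
h_{ijij}-h_{ijji}=(\lambda_i-\lambda_j)(1+\lambda_i\lambda_j). \tag{1}
\end{equation}
Third, Simons' identity reads
\begin{equation}
\Delta h=(n-S)h+nH(h^2-I). \tag{2}
\end{equation}

Assume that $S>0$, as is the case in the Main Theorem, and define
$$c=\frac{f_3-nH}{S},\qquad P=h^2-ch-I,\qquad u=\tr P=S-n-nHc.$$
Then $P$ has eigenvalues $p_i=\lambda_i^2-c\lambda_i-1$, and
\begin{equation}
\langle P,h\rangle=f_3-cS-nH=0. \tag{3}
\end{equation}
In this notation (1) and (2) become
\begin{equation}
h_{ijij}-h_{ijji}=p_i\lambda_j-p_j\lambda_i,\qquad \Delta h=nHP-uh. \tag{4}
\end{equation}
In particular,
\begin{equation}
\tfrac12\Delta S=|\nabla h|^2+\langle h,\Delta h\rangle=|\nabla h|^2-Su,
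\tag{5}
\end{equation}
and therefore
\begin{equation}
E:=\int_M|\nabla h|^2=\int_MSu. \tag{6}
\end{equation}

\section*{3. Proof of Main Theorem}

Our aim is to show that $E=0$. Write $\beta=\beta(n,H)$. The lower bound on
$S$ serves to give $u$ a sign. When $H=0$ this is obvious, since then $u=S-n$.

\head{Lemma 1.} \emph{At a point where $S\ge\beta$ we have $u\ge0$. If $u=0$
at such a point, then $S=\beta$. If in addition $H>0$, the principal
curvatures there are $\mu,-1/\mu,\dots,-1/\mu$.}

\head{Proof.} Define $r\ge0$ by $n(n-1)r^2=S-nH^2$, and put $a=H+(n-1)r$ and
$b=H-r$. Like $(\lambda_1,\dots,\lambda_n)$, the $n$-tuple $(a,b,\dots,b)$ has
sum $nH$ and sum of squares $S$. The Cauchy--Schwarz inequality, applied to
$\lambda_i-H=-\sum_{j\ne i}(\lambda_j-H)$, gives
$(\lambda_i-H)^2\le\frac{n-1}{n}(S-nH^2)$. Hence $\lambda_i\le a$ for all $i$.
Next,
$$Su=S(S-n)+n^2H^2-nHf_3=-\sum_{i<j}(\lambda_i-\lambda_j)^2(1+\lambda_i\lambda_j).$$
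It follows that
\begin{equation}
Su=-(n-1)(a-b)^2(1+ab)+nH\sum_i(\lambda_i-b)^2(a-\lambda_i). \tag{7}
\end{equation}
Indeed, on the $n$-tuples with given $H$ and $S$, each side of (7) is a
constant minus $nHf_3$, and the two sides agree at $(a,b,\dots,b)$.

The definitions of $\mu$ and $\beta$ give $\mu-(n-1)/\mu=nH$ and
$\mu^2+(n-1)/\mu^2=\beta$. Thus $(a,b)=(\mu,-1/\mu)$ if $S=\beta$. If
$S>\beta$, then $r$ is larger, so $a>\mu$, $b<-1/\mu$ and $1+ab<0$. Both terms
on the right of (7) are therefore nonnegative, and the first vanishes only if
$S=\beta$. When $H>0$, the second vanishes only if every $\lambda_i$ equals
$a$ or $b$. In that case $\sum_i\lambda_i=nH$ shows that $a$ occurs exactly
once. \done

From now on we assume that, for some $\epsilon\in(0,1]$,
\begin{equation}
0\le H\le\epsilon,\qquad \beta\le S\le\beta+\epsilon. \tag{8}
\end{equation}
The letter $C$ stands for positive constants that depend only on $n$ and may
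change from line to line. Since $0\le\beta-n\le CH$, we have
$n\le S\le n+C\epsilon$. So the matrix $(h_{ij})$ stays in a compact set that
depends only on $n$ and does not contain $0$. Away from $0$, both $c$ and $P$
are smooth functions of this matrix. Together with Lemma 1 and $u=S-n-nHc$,
this gives
\begin{equation}
|h|+|c|+|P|\le C,\qquad |\nabla c|+|\nabla P|\le C|\nabla h|,\qquad
0\le u\le C\epsilon. \tag{9}
\end{equation}

\head{Lemma 2.} \emph{Under the assumption} (8),
$$\int_M|P|^2\le CE,\qquad \int_M|\Delta h|^2\le C\epsilon E,\qquad
\int_M|\nabla S|^2\le2\epsilon E.$$

\head{Proof.} By (3) and (4),
$$S|P|^2=\sum_{i,j}p_i\lambda_j(p_i\lambda_j-p_j\lambda_i)
=\sum_{i,j,k,l}P_{ik}h_{jl}(h_{ijkl}-h_{ijlk}).$$
The last expression does not depend on the frame. Integrating it by parts and
using (9), we obtain
$$n\int_M|P|^2\le\int_M\sum_{i,j,k,l}
\big[\nabla_k(P_{ik}h_{jl})\,h_{ijl}-\nabla_l(P_{ik}h_{jl})\,h_{ijk}\big]
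\le CE.$$
By (3), (4) and (9),
$$|\Delta h|^2=n^2H^2|P|^2+Su^2\le C\epsilon\,(|P|^2+Su),$$
so the second estimate follows from the first and (6). Finally, (5), (6), (8)
and $u\ge0$ yield
$$\int_M|\nabla S|^2=-\int_M(S-\beta)\Delta S
=2\int_M(S-\beta)(Su-|\nabla h|^2)\le2\epsilon E,$$
which is the third estimate. \done

The next pointwise inequality is the main step.

\head{Lemma 3.} \emph{Under the assumption} (8),
$$|\nabla h|^2\le\tfrac12\Delta|P|^2
+C\big(|P||\nabla h|^2+|P||\Delta h|+|\nabla h||\nabla S|\big).$$

\head{Proof.} Put $L_k=\nabla_k(h^2)-c\nabla_kh$, so that
$\nabla_kP=L_k-(\nabla_kc)h$. By (3) we have
$\frac12\nabla_k|P|^2=\langle P,L_k\rangle$. Taking the divergence gives
\begin{equation}
\tfrac12\Delta|P|^2=\sum_k|L_k|^2-\sum_k(\nabla_kc)\langle h,L_k\rangle
+\Big\langle P,\sum_k\nabla_kL_k\Big\rangle. \tag{10}
\end{equation}

Set $x_i=\lambda_i-c/2$. The entries of $L_k$ are $(x_i+x_j)h_{ijk}$, and
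$$x_i^2=1+\tfrac14c^2+p_i\ge1-|P|.$$
Because $h_{ijk}$ is totally symmetric,
\begin{align}
\sum_k|L_k|^2
&=\frac13\sum_{i,j,k}\big[(x_i+x_j)^2+(x_j+x_k)^2+(x_k+x_i)^2\big]h_{ijk}^2
\notag\\
&=\frac13\sum_{i,j,k}\big[x_i^2+x_j^2+x_k^2+(x_i+x_j+x_k)^2\big]h_{ijk}^2
\notag\\
&\ge(1-|P|)|\nabla h|^2. \tag{11}
\end{align}
For the second term in (10), the relations
$2\lambda_i^2-c\lambda_i=2p_i+c\lambda_i+2$ and $\sum_ih_{iik}=0$ give
\begin{equation}
\langle h,L_k\rangle=\sum_i(2\lambda_i^2-c\lambda_i)h_{iik}
=2\langle P,\nabla_kh\rangle+\frac c2\nabla_kS. \tag{12}
\end{equation}
For the third, the product rule gives
\begin{equation}
\sum_k\nabla_kL_k=h\,\Delta h+(\Delta h)h-c\,\Delta h
+\sum_k\big[2(\nabla_kh)^2-(\nabla_kc)\nabla_kh\big]. \tag{13}
\end{equation}
By (9), (12) and (13), the last two terms in (10) are bounded in absolute
value by $C|\nabla h|(|P||\nabla h|+|\nabla S|)$ and
$C|P|(|\Delta h|+|\nabla h|^2)$, respectively. With (11), this proves the
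lemma. \done

\head{Proof of Main Theorem.} Assume (8). Integration of Lemma 3 gives
\begin{equation}
E\le C\int_M\big(|P||\nabla h|^2+|P||\Delta h|+|\nabla h||\nabla S|\big).
\tag{14}
\end{equation}
The first term on the right is controlled by the other two. Indeed, $|P|$ is a
Lipschitz function, and $\big|\nabla|P|\big|\le|\nabla P|\le C|\nabla h|$
almost everywhere. Multiplying (5) by $|P|$ and integrating by parts, we get
\begin{align}
\int_M|P||\nabla h|^2
&=-\int_M|P|\langle h,\Delta h\rangle
-\frac12\int_M\langle\nabla|P|,\nabla S\rangle\notag\\
&\le C\int_M\big(|P||\Delta h|+|\nabla h||\nabla S|\big). \tag{15}
\end{align}
Now (14), (15), the Cauchy--Schwarz inequality and Lemma 2 imply
$$E\le C\big(\|P\|_{L^2}\|\Delta h\|_{L^2}
+\|\nabla h\|_{L^2}\|\nabla S\|_{L^2}\big)\le C_0\sqrt\epsilon\,E,$$
where $C_0\ge1$ depends only on $n$. We take
$$\gamma(n)=\delta(n)=\epsilon=\frac1{4C_0^2}.$$
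Then $E=0$, that is, $h$ is parallel. By (6) and Lemma 1 we have $u\equiv0$
and $S\equiv\beta$, and by Lemma 2 we have $P\equiv0$.

It remains to identify $M$. Its principal curvatures are constant, and each is
one of the two roots $\lambda>0$ and $-1/\lambda$ of $t^2-ct-1$. Let $k$ be
the multiplicity of $\lambda$. If $H=0$, then $k\lambda=(n-k)/\lambda$, so
$1\le k\le n-1$ and $\lambda^2=(n-k)/k$. If $H>0$, then $k=1$ and
$\lambda=\mu$ by Lemma 1.

The rest is classical (compare \cite{CDK,L}). Let $x$ be the position vector
in $\mathbb{R}^{n+2}$, let $D$ be the Euclidean derivative, and let $T$ be the
eigenbundle of $h$ belonging to $\lambda$, which is parallel. For $X\in TM$
and a section $Y$ of $T$,
$$D_X(x-\lambda\nu)=X+\lambda hX\in T,\qquad
D_XY=\nabla_XY-\langle X,Y\rangle(x-\lambda\nu).$$
Hence $T\oplus\mathbb{R}(x-\lambda\nu)$ is a fixed $(k+1)$-dimensional
subspace of $\mathbb{R}^{n+2}$. The projection of $x$ onto it has length
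$1/\sqrt{1+\lambda^2}$. So the image of $M$ lies in
$$\Sp^k\Big(\frac1{\sqrt{1+\lambda^2}}\Big)\times
\Sp^{n-k}\Big(\frac{\lambda}{\sqrt{1+\lambda^2}}\Big).$$
Being open and closed there, it is the whole product. The values of $k$ and
$\lambda$ found above give (i) and (ii). \done

We close by recalling a question raised in \cite{XX1}. The argument above does
not answer it, because the second estimate of Lemma 2 uses the smallness
of $H$.

\head{Open Problem.} \emph{Does the Main Theorem remain true, for some
$\delta(n)>0$, without any restriction on the size of $H$?}

\begin{thebibliography}{99}
\bibitem{CHL} Q.-M. Cheng, Y. J. He and H. Z. Li, Scalar curvature of
hypersurfaces with constant mean curvature in a sphere, \emph{Glasg. Math. J.}
\textbf{51} (2009), 413--423.
\bibitem{CLWY} Q.-M. Cheng, F. Li, G. Wei and J. Yin, An improved result on
Chern conjecture, arXiv:2610.05276.
\bibitem{CDK} S. S. Chern, M. do Carmo and S. Kobayashi, Minimal submanifolds
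of a sphere with second fundamental form of constant length, in
\emph{Functional Analysis and Related Fields}, Springer, 1970, 59--75.
\bibitem{DX} Q. Ding and Y. L. Xin, On Chern's problem for rigidity of minimal
hypersurfaces in the spheres, \emph{Adv. Math.} \textbf{227} (2011), 131--145.
\bibitem{L} H. B. Lawson, Local rigidity theorems for minimal hypersurfaces,
\emph{Ann. of Math.} \textbf{89} (1969), 187--197.
\bibitem{LXX1} L. Lei, H.-W. Xu and Z.-Y. Xu, On Chern's conjecture for
minimal hypersurfaces in spheres, arXiv:1712.01175.
\bibitem{LXX2} L. Lei, H.-W. Xu and Z.-Y. Xu, On the generalized Chern
conjecture for hypersurfaces with constant mean curvature in a sphere,
\emph{Sci. China Math.} \textbf{64} (2021), 1493--1504.
\bibitem{LZ} F. Li and Y. Zhao, A curvature gap for embedded minimal
hypersurfaces in spheres, arXiv:2612.38603.
\bibitem{O} M. Okumura, Hypersurfaces and a pinching problem on the second
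fundamental tensor, \emph{Amer. J. Math.} \textbf{96} (1974), 207--213.
\bibitem{PT1} C. K. Peng and C. L. Terng, Minimal hypersurfaces of spheres
with constant scalar curvature, in \emph{Seminar on Minimal Submanifolds},
Ann. of Math. Stud. \textbf{103}, Princeton Univ. Press, 1983, 177--198.
\bibitem{PT2} C. K. Peng and C. L. Terng, The scalar curvature of minimal
hypersurfaces in spheres, \emph{Math. Ann.} \textbf{266} (1983), 105--113.
\bibitem{S} J. Simons, Minimal varieties in Riemannian manifolds,
\emph{Ann. of Math.} \textbf{88} (1968), 62--105.
\bibitem{WX} S.-M. Wei and H.-W. Xu, Scalar curvature of minimal hypersurfaces
in a sphere, \emph{Math. Res. Lett.} \textbf{14} (2007), 423--432.
\bibitem{X} H.-W. Xu, A rigidity theorem for submanifolds with parallel mean
curvature in a sphere, \emph{Arch. Math.} \textbf{61} (1993), 489--496.
\bibitem{XX1} H.-W. Xu and Z.-Y. Xu, The second pinching theorem for
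hypersurfaces with constant mean curvature in a sphere, \emph{Math. Ann.}
\textbf{356} (2013), 869--883; arXiv:1012.2173.
\bibitem{XX2} H.-W. Xu and Z.-Y. Xu, A new characterization of the Clifford
torus via scalar curvature pinching, \emph{J. Funct. Anal.} \textbf{267}
(2014), 3931--3962; arXiv:1308.3788.
\bibitem{YC} H. C. Yang and Q.-M. Cheng, Chern's conjecture on minimal
hypersurfaces, \emph{Math. Z.} \textbf{227} (1998), 377--390.
\bibitem{Z} Q. Zhang, The pinching constant of minimal hypersurfaces in the
unit spheres, \emph{Proc. Amer. Math. Soc.} \textbf{138} (2010), 1833--1841.
\end{thebibliography}
\end{document}
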